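\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Indefinite Improper Affine Spheres as Area Distances:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Craizer, Alvim and Teixeira describes an indefinite improper affine sphere with non-vanishing Pick invariant, locally, as the graph of the area distance of a convex plane curve. We give a short and self-contained proof. The area distance is computed from one inequality, and the curve is obtained by extending a positive function of one variable. The original wording of the theorem needs two corrections. We show by examples that both are necessary, and we determine exactly when the original conclusion holds unchanged.
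\end{abstract}

\section{Introduction}

The area distance from a point to a convex plane curve is half of the least area that a chord through the point can cut off. It is used in computer vision to define affine invariant erosions and skeletons (\cite{Moisan}, \cite{Niethammer}).

An improper affine sphere is a surface with constant affine normal. An area distance $g$ satisfies $\det(D^2g)=-1$ (see \cite{STV}), so its graph is such a surface, of indefinite type. The main theorem of Craizer, Alvim and Teixeira \cite[\S3.4]{CAT} is a local converse, under the standing assumption that the Pick invariant does not vanish. This converse is our subject.

The theorem is worded as follows in the arXiv version of \cite{CAT}, to which we refer throughout. If the sphere is the graph of $f$ over a domain $U$ whose closure lies in an asymptotic chart, then $f+K$ is the area distance of a convex curve, for some constant $K$. Read literally, this is false for two reasons. First, the horizontal plane must be chosen suitably, that is, a linear function must be added to $f$. When the Pick invariant is negative, $f$ must also change sign (example \ref{ex:linear}). Second, $U$ cannot be arbitrary (example \ref{ex:domain}). Theorem \ref{main} gives the corrected statement on every closed rectangle of the chart, however large, and in particular near every point. Propositions \ref{anyU} and \ref{constant} give the literal conclusion in precisely the cases where it is true.

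The argument of \cite{CAT} starts from Moisan's theorem that a minimal chord is bisected by the point \cite{Moisan}. It computes the gradient of the area distance by differentiating Green's formula and the endpoints of the chord. It then shows that two maps built from $\nabla f$ collapse the surface onto two arcs, and asserts that a third arc joins these into a convex curve. This last step is not proved, and it is the one that can fail. The later proofs in \cite[\S3.3]{CTS} and \cite[Theorem 2.3]{DZ} use the same two maps. They stop at a representation by a pair of unrelated curves, which goes back to Blaschke (\cite{Blaschke}, see also \cite{KM}), so they involve neither a single convex curve nor a minimal chord.

Our proof compares Hessians instead of gradients. The Hessian does not depend on where the two arcs lie. Hence the two maps are not needed, and there are no endpoints to join: it is enough to extend the radius of curvature, as a function of the tangent angle, in an arbitrary positive way. Moisan's theorem and the computation with Green's formula are replaced by one inequality and one differential.

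Several ingredients are known. The equation $p_{uv}=0$ below is part of Blaschke's representation, and the description of a convex curve by its radius of curvature is classical. The formulas of proposition \ref{area} appear, with a longer proof, in \cite[\S3.1]{CAT}. It is noted in \cite[\S3.4]{CTS} that adding a linear function to $f$ translates the two curves in opposite directions.

Section 2 writes out the definition of an improper affine sphere in asymptotic parameters. Section 3 computes the area distance and proves the theorem. Section 4, which the proof does not use, deals with the original wording.

\smallskip\noindent{\bf Notation.} Brackets denote determinants, $R$ is the counterclockwise quarter turn, and $e(r)=(\cos r,\sin r)$. Thus $[X,Y]=RX\cdot Y$ for plane vectors $X$ and $Y$. A domain is a connected open set, and all curves and surfaces are smooth.

\section{Indefinite improper affine spheres}

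\subsection{Asymptotic parameters}

Let $q(u,v)=(p(u,v),z(u,v))\in\mathbb{R}^2\times\mathbb{R}$ be an asymptotic parameterization of a surface $S$, defined on a domain. This means that
\[
L=[q_u,q_v,q_{uu}]=0,\qquad N=[q_u,q_v,q_{vv}]=0,\qquad M=[q_u,q_v,q_{uv}]\neq0 .
\]
The Blaschke metric is then $2M|M|^{-1/2}du\,dv$. The affine normal $\xi$ is by definition half the Laplacian of $q$ in this metric, up to a conventional sign, so $\xi=\pm|M|^{-1/2}q_{uv}$. When $p_{uv}=0$ we have $M=[p_u,p_v]z_{uv}$. Therefore $S$ is an improper affine sphere with $\xi=(0,0,1)$ if and only if
\begin{equation}\label{sphere}
p_{uv}=0,\qquad z_{uv}=\pm[p_u,p_v]\neq0 .
\end{equation}
As in \cite{CAT}, we always normalize $\xi$ in this way.

\subsection{The Pick invariant}

The Pick invariant of such a sphere is
\begin{equation}\label{pick}
j=-\frac{[p_u,p_{uu}]\,[p_v,p_{vv}]}{z_{uv}^3}.
\end{equation}
It does not depend on the choice of asymptotic parameters. This is the expression of \cite[\S2.2]{CAT}, with the sign chosen so that it is positive for area distances of positively curved arcs, as in \cite[\S3.2]{CAT}.

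Suppose that $j$ never vanishes, and let $\varepsilon=\pm1$ be its sign. After reversing $u$ or $v$, and then exchanging them if necessary, we have
\[
[p_u,p_{uu}]>0,\qquad [p_v,p_{vv}]>0,\qquad [p_u,p_v]>0 .
\]
We call such parameters {\it oriented}.

\begin{lemma}\label{hessian}
In oriented parameters, wherever $S$ is the graph of a function $f$,
\[
D^2f(p_u,p_u)=D^2f(p_v,p_v)=0,\qquad \varepsilon D^2f(p_u,p_v)=-[p_u,p_v].
\]
\end{lemma}

\begin{proof}
The chain rule applied to $z=f(p)$ gives $L=[p_u,p_v]D^2f(p_u,p_u)$ and $N=[p_u,p_v]D^2f(p_v,p_v)$. Since $p_{uv}=0$, it also gives $z_{uv}=D^2f(p_u,p_v)$. By \eqref{pick}, the sign in \eqref{sphere} is $-\varepsilon$.
\end{proof}

\section{Area distances}

\subsection{Definition and basic formulas}

As in \cite{CAT}, a {\it convex curve} $C$ is assumed to have no parallel tangents. After a rotation it is the graph $C(r)=(r,\varphi(r))$ of a strictly convex function on an interval $I$, and we orient it by increasing $r$. The {\it area distance} $g(p)$ is half of the least area enclosed by $C$ and a chord through $p$.

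The domain $D$ of $g$ consists of the midpoints
\[
p(u,v)=\tfrac12\bigl(C(u)+C(v)\bigr),\qquad u<v \text{ interior to } I .
\]
Write $p=(x,y)$, $u=x-t$ and $v=x+t$. For fixed $x$, the height $y$ increases strictly with $t$, starting from $\varphi(x)$, as long as $u$ and $v$ stay in $I$. So $D$ is the region considered in \cite{CAT}, bounded by $C$ and by its half-size copies based at its endpoints. Since $[p_u,p_v]=\frac14(\varphi'(v)-\varphi'(u))>0$, the map $(u,v)\mapsto p$ is a diffeomorphism onto $D$.

\begin{proposition}\label{area}
At the point $p=p(u,v)$,
\begin{equation}\label{grad}
\nabla g=\tfrac12R\bigl(C(v)-C(u)\bigr),
\end{equation}
\begin{equation}\label{hess}
D^2g(p_u,p_u)=D^2g(p_v,p_v)=0,\qquad D^2g(p_u,p_v)=-[p_u,p_v].
\end{equation}
\end{proposition}

\begin{proof}
A chord through $p$ lies on the graph of an affine function $\lambda$ with $\lambda(x)=y$. The area that it cuts off is
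\[
\int_I\max(\lambda-\varphi,0)\ \geq\ \int_{x-t}^{x+t}(\lambda-\varphi)\ =\ 2ty-\int_{x-t}^{x+t}\varphi .
\]
The right side does not depend on $\lambda$, and equality holds for the chord from $C(u)$ to $C(v)$. Hence the right side is $2g(p)$. In its differential the coefficient of $dt$ is $2y-\varphi(u)-\varphi(v)=0$, so
\[
2\,dg=(v-u)\,dy-\bigl(\varphi(v)-\varphi(u)\bigr)\,dx .
\]
This is \eqref{grad}. Its derivatives in $u$ and $v$ are $D^2g\,p_u=-Rp_u$ and $D^2g\,p_v=Rp_v$, which give \eqref{hess}.
\end{proof}

Both formulas are unchanged by rotations of the plane and by increasing changes of the parameter of $C$.

\subsection{The graph of an area distance}\label{direct}

By \eqref{hess}, $\det(D^2g)=-1$, and $(p,g(p))$ is an asymptotic parameterization satisfying \eqref{sphere}. Thus the graph of $g$ is an indefinite improper affine sphere. By \eqref{pick} it has $j\geq0$, and $j>0$ wherever the curvature of $C$ is positive at both ends of the chord.

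\subsection{The local characterization}

We now turn to the converse.

\begin{theorem}\label{main}
Let $q=(p,z)$ be an asymptotic parameterization of an indefinite improper affine sphere $S$ with affine normal $(0,0,1)$. Assume that the Pick invariant never vanishes, and let $\varepsilon$ be its sign. Let $U$ be a domain contained in a rectangle $Q=[u_0,u_1]\times[v_0,v_1]$ of the domain of $q$, and suppose that $q(U)$ is the graph of $f$. Then there are a convex curve $C$ of positive curvature, a linear function $\ell$ and a constant $K$ such that $\varepsilon f+\ell+K$ is the area distance of $C$ on $p(U)$.
\end{theorem}

The proof in \cite{CAT} is written for $j>0$, that is, for $\varepsilon=1$. The change of coordinates $(p,z)\mapsto(p,z+\ell(p))$ preserves volume and the normalization $\xi=(0,0,1)$. In the new coordinates the conclusion is exactly that of \cite{CAT}.

\begin{proof}[Proof of theorem \ref{main}]
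Take oriented parameters. Since $p_{uv}=0$, on $Q$ the vector $p_u$ depends only on $u$, and $p_v$ only on $v$. The polar angles of these vectors have the positive derivatives $[p_u,p_{uu}]/|p_u|^2$ and $[p_v,p_{vv}]/|p_v|^2$. So we may use the angles themselves as the parameters $u$ and $v$, keeping the notation for $Q$. Then
\[
p_u=\rho_1(u)e(u),\qquad p_v=\rho_2(v)e(v),\qquad \rho_1,\rho_2>0 .
\]
The condition $[p_u,p_v]>0$ now says that $\sin(v-u)>0$. After shifting $v$ by a multiple of $2\pi$, we have $0<v-u<\pi$ on $Q$, that is,
\[
u_0<u_1<v_0<v_1<u_0+\pi .
\]

Thus $\rho_1$ and $\rho_2$ are defined on disjoint closed intervals. Let $\rho$ be any smooth positive function extending both, on an open interval of length less than $\pi$, and define $C$ by
\[
C'(r)=2\rho(r)e(r).
\]
This curve has positive curvature and its tangent turns by less than $\pi$, so it is convex without parallel tangents. The maps $p$ and $\frac12(C(u)+C(v))$ have the same derivatives on $Q$, and we translate $C$ so that they coincide.

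Let $g$ be the area distance of $C$. By lemma \ref{hessian} and \eqref{hess}, the Hessians of $\varepsilon f$ and $g$ agree on the basis $p_u,p_v$. Hence $g-\varepsilon f$ is affine on the connected open set $p(U)$.
\end{proof}

\section{Area distances up to a constant}

In this section we find out when $f+K$ itself is an area distance, and we check that theorem \ref{main} needs both of its corrections.

\subsection{Arbitrary domains}

The first criterion uses the maps $\pi_1=p+R\nabla f$ and $\pi_2=p-R\nabla f$ of \cite{CAT}. It says that the literal conclusion holds exactly when the convex curve postulated there exists.

\begin{proposition}\label{anyU}
Let $f$ be a smooth function on a plane domain $\Omega$, and let $C$ be a convex curve. Then $f+K$ is the area distance of $C$ on $\Omega$, for some constant $K$, if and only if for every $p\in\Omega$ the points $\pi_1(p)$ and $\pi_2(p)$ are interior points of the arc $C$, the first strictly preceding the second.
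\end{proposition}

\begin{proof}
The equations $\pi_1(p)=C(u)$ and $\pi_2(p)=C(v)$ are equivalent to
\[
p=\tfrac12\bigl(C(u)+C(v)\bigr),\qquad \nabla f(p)=\tfrac12R\bigl(C(v)-C(u)\bigr).
\]
By \eqref{grad}, these hold for some interior $u<v$ if and only if $p\in D$ and $\nabla f(p)=\nabla g(p)$.
\end{proof}

\subsection{Rectangles}

On a rectangle, the existence of such a curve is decided by signs alone.

\begin{proposition}\label{constant}
In theorem \ref{main}, let $U$ be the interior of $Q$ and let the parameters be oriented. Then $f+K$ is the area distance of a convex curve on $p(U)$, for some constant $K$, if and only if $j>0$ and $z_u<0<z_v$ on $Q$. Here the curve is required to satisfy $p(Q)\subset D$, as does the one constructed above.
\end{proposition}

\begin{proof}
Suppose that $f+K=g$, so that $z+K=g(p)$ on $Q$ by continuity. Then $j>0$ by section \ref{direct}, and the parameters coming from $C$ are oriented over $p(Q)$. Any two oriented parameterizations have the same $p_u$ and $p_v$ up to positive factors, so we may compute the signs of $z_u$ and $z_v$ in the parameters of $C$. By \eqref{grad},
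\[
z_u=\frac14\int_u^v[C'(r),C'(u)]\,dr<0,\qquad
z_v=\frac14\int_u^v[C'(r),C'(v)]\,dr>0 .
\]

For the converse, return to the proof of theorem \ref{main}, with $\varepsilon=1$. We have $\ell=0$ as soon as $g(p)$ and $z$ have the same derivatives at the corner $(u_1,v_0)$. By \eqref{grad}, the derivatives of $g(p)$ there are $[W,p_u]$ and $[W,p_v]$, where $W=\int_{u_1}^{v_0}\rho(r)e(r)\,dr$. So we must choose $\rho$ such that
\[
W=\frac{z_v\,p_u-z_u\,p_v}{[p_u,p_v]}\bigg|_{(u_1,v_0)} .
\]
By hypothesis, the right side lies in the open cone spanned by $e(u_1)$ and $e(v_0)$.

As $\rho$ runs over all smooth positive extensions, the vectors $W$ form a convex set. Its closure contains every $a\,e(u_1)+b\,e(v_0)$ with $a,b>0$. Indeed, we can give $\rho$ narrow bumps of masses $a$ and $b$ next to the two ends of $(u_1,v_0)$, and arbitrarily small mass elsewhere in that interval. A convex subset of the plane contains the interior of its closure, so every vector of the open cone is attained.
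\end{proof}

\subsection{Examples}

\begin{example}\label{ex:linear}
The linear term and the sign are needed, however small $U$ is. The parabola $y=x^2/2$ has area distance $g=\frac13(2y-x^2)^{3/2}$. By \eqref{sphere} and \eqref{pick}, the graph of $f=g-y$ is an improper affine sphere with $\xi=(0,0,1)$ and $j>0$. But $\nabla f(0,\frac12)=0$, whereas by \eqref{grad} an area distance has no critical point in $D$. So neither $f+K$ nor $-f+K$ is an area distance near $(0,\frac12)$.

The graph of $-g$ has $j<0$. By section \ref{direct}, no function $-g+\ell+K$ is an area distance on any open set.
\end{example}

\begin{example}\label{ex:domain}
The rectangle cannot be dropped, even if the linear term and the sign are allowed. On the triangle $0<u<v<\pi$, let
\[
p=2e(u)+e(v),\qquad z=v-4u-2\sin(v-u).
\]
The map $p$ is injective, since $|p|^2=5+4\cos(v-u)$ determines $v-u$, and then the direction of $p$ determines $u$. Also $[p_u,p_v]=2\sin(v-u)>0$. So the surface is the graph of a function $f$, and differentiating $z$ gives $\nabla f=R(e(v)-2e(u))$. Hence $D^2f\,p_u=-Rp_u$ and $D^2f\,p_v=Rp_v$. The parameters are therefore asymptotic, \eqref{sphere} holds, and $j=1/(2\sin^3(v-u))>0$. Moreover
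\[
\pi_1=4e(u),\qquad \pi_2=2e(v).
\]

Let $U$ be a thin neighborhood of the segment from $(\frac12,1)$ to $(1,\frac32)$, with closure in the triangle. Adding a linear function to $f$ translates $\pi_1$ and $\pi_2$, and changing the sign of $f$ exchanges them. Suppose that $\pm f+\ell+K$ were the area distance of a convex curve $C$ on $p(U)$. By proposition \ref{anyU}, $C$ would contain a translate of the arc $4e(u)$, $u$ near $1$, and a translate of the arc $2e(v)$, $v$ near $1$. The points with $u=1$ and $v=1$ have parallel tangents, so they would be the same point of $C$. The curvature there would be both $\frac14$ and $\frac12$, a contradiction.
\end{example}

\section{Conclusions}

The projected asymptotic net of an indefinite improper affine sphere determines the Hessian of its height, up to sign. Over a rectangle where the Pick invariant does not vanish, the two families of the net have disjoint ranges of directions. For this reason the net is formed by the midpoints of the chords of a single convex curve, and the local characterization follows.

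The construction leaves the radius of curvature free between the two ranges of directions. This freedom governs the linear term, and it is enough to remove that term under the sign conditions of proposition \ref{constant}.

\end{document}
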